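\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Nb}{\overline{N}}

\begin{document}

\title[Shifting maps and vanishing of cocycle invariants]
{Shifting maps and the vanishing of quandle cocycle invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hashimoto and Tanaka showed that the shift $\sigma^\sharp\phi$ of a quandle $2$-cocycle $\phi$ reproduces the invariant of $\phi$ on classical links and gives a trivial invariant of surface links.
For every finite quandle and every divisible coefficient group, we determine all $3$-cocycles whose invariants are trivial on oriented surface links: up to coboundaries, they are the shifts with twisted coefficients.
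For a connected quandle of type $t$, such a class becomes an ordinary shift after multiplication by $t$, and this factor is optimal for every $t$.
For connected quandles we also extend both theorems of Hashimoto and Tanaka to necessary and sufficient conditions, and characterize, away from $t$, the cocycles that are trivial on $2$-knots.
Finally, we prove their conjecture on dihedral quandles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A coloring of a link diagram by a quandle $X$ \cite{Joy,Mat} determines a homology class of $X$, and evaluating cocycles on such classes gives the cocycle invariants of \cite{CJKLS,CKS}.
Throughout the paper, $X$ is a non-empty finite quandle.
A $2$-cocycle $\phi\colon X^2\to A$ gives an invariant $\Phi_\phi(L)$ of oriented classical links $L\subset\R^3$.
A $3$-cocycle $\theta\colon X^3\to A$ gives a shadow invariant $\Phi^x_\theta(L)$ for each $x\in X$, and an invariant $\Phi_\theta(\mathcal L)$ of oriented surface links $\mathcal L\subset\R^4$.
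Each of these is a sum in $\Z[A]$ with one term for each coloring, and is called \textit{trivial} if all its terms are $0_A$.

Hashimoto and Tanaka \cite{HT} defined a shifting chain map $\sigma$ of degree $-1$, which turns a $2$-cocycle $\phi$ into the $3$-cocycle
\[
\sigma^\sharp\phi(x,y,z)=\phi(y,z)-\phi(x,z)+\phi(x,y).
\]
Write $\Phi^x_\theta\equiv\Phi_\phi$ if the two sums agree term by term, that is, on every coloring of every oriented classical link.
Call $\theta$ \textit{null} if $\Phi_\theta(\mathcal L)$ is trivial for every oriented surface link $\mathcal L$.
The proofs of their main theorems \cite[Theorems 1.1 and 1.2]{HT} show that
\begin{itemize}
\item $\Phi^x_{\sigma^\sharp\phi}\equiv\Phi_\phi$, and
\item $\sigma^\sharp\phi$ is null.
\end{itemize}
The purpose of this paper is to find all the cocycles with these properties.

Enlarging $A$ affects neither property, so we assume that $A$ is \textit{divisible} unless we say otherwise.
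The \textit{type} of $X$ is the least $t\ge1$ such that the $t$-th power of every map $\bullet*x$ is the identity.
Let $G=\mathrm{As}(X)$ be the associated group, $M$ a right $G$-module, and $\kappa\colon G\to M$ a crossed homomorphism, so that $\kappa(gg')=\kappa(g)g'+\kappa(g')$.
Let $\phi\colon M\times X^2\to A$ be a generalized $2$-cocycle that is additive in the first variable; see Section~\ref{sec:shift}.
Its \textit{twisted shift} is the ordinary $3$-cocycle
\begin{equation}\label{eq:twisted}
\sigma_\kappa^\sharp\phi(x,y,z)
=\phi(\kappa(x);y,z)-\phi(\kappa(y);x*y,z)+\phi(\kappa(z);x*z,y*z).
\end{equation}
When $M=\Z$ and $\kappa$ counts the generators from the $i$-th orbit of $X$, we write $\sigma_i$ for $\sigma_\kappa$.
The maps $\sigma_i^\sharp$ apply to ordinary $2$-cocycles, and their sum agrees with $\sigma^\sharp$ on cohomology.
Our first result holds for every finite quandle.

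\begin{theorem}\label{thm:general}
Let $X$ be a finite quandle of type $t$ and $\theta\colon X^3\to A$ a $3$-cocycle.
\begin{enumerate}
\item The cocycle $\theta$ is null if and only if it is cohomologous to a twisted shift.
\item If $\theta$ is null, then $t^3\theta$ is cohomologous to $\sum_i\sigma_i^\sharp\phi_i$ for some $2$-cocycles $\phi_i\colon X^2\to A$.
\end{enumerate}
\end{theorem}

For a connected quandle we can say more.
Let $\pi$ be its fundamental group in the sense of Eisermann \cite{Eis}.
We will construct maps $\lambda^*\colon H^n(\pi;A)\to H_Q^{n+1}(X;A)$, and we call a cocycle \textit{peripheral} if its class lies in the image of $\lambda^*$.

\begin{theorem}\label{thm:connected}
Let $X$ be a finite connected quandle of type $t$, let $x\in X$, and let $\phi$ and $\theta$ be a $2$-cocycle and a $3$-cocycle with values in $A$.
\begin{enumerate}
\item We have $\Phi_\theta^x\equiv\Phi_\phi$ if and only if $\theta-\sigma^\sharp\phi$ is peripheral.
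\item The cocycle $\theta$ is null if and only if the $4$-cocycle $\sigma^\sharp\theta$ is peripheral.
\item If $\theta$ is null, then $t\theta$ is cohomologous to $\sigma^\sharp\phi'$ for some $2$-cocycle $\phi'$.
\end{enumerate}
\end{theorem}

On $2$-knots, that is, knotted $2$-spheres, vanishing turns out to be governed by the property concerning classical links.

\begin{theorem}\label{thm:sphere}
For $X$, $t$, $x$ and $\theta$ as in Theorem~\ref{thm:connected}, consider the conditions
\begin{itemize}
\item[(a)] $\Phi_\theta^x\equiv\Phi_\phi$ for some $2$-cocycle $\phi$;
\item[(b)] $\Phi_\theta$ is trivial on all oriented $2$-knots;
\item[(c)] $\Phi_\theta$ is trivial on all $t$-twist-spun knots.
\end{itemize}
Then \textup{(a)} implies \textup{(b)}, \textup{(b)} implies \textup{(c)}, and \textup{(c)} implies that $t\theta$ satisfies \textup{(a)}.
\end{theorem}

\begin{theorem}\label{thm:sharp}
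For every $t\ge2$ there is a finite connected quandle $X$ of type $t$, with $H_2^Q(X)=0$ and $H_3^Q(X)\cong\Z_t$, that has the following properties.
Every $3$-cocycle is null, and every $3$-cocycle that is not a coboundary has a non-trivial shadow invariant on some classical link.
\end{theorem}

Suppose that $X$ is connected and $A$ has no $t$-torsion.
Then Theorem~\ref{thm:connected} gives the converse of \cite[Theorem 1.2]{HT}: the null classes are exactly the shifts.
Moreover, (a), (b) and (c) are equivalent, although they do not imply that $\theta$ is null (Corollary~\ref{cor:genus}).
Theorem~\ref{thm:sharp} with $A=\Q/\Z$ shows that the factor $t$ in Theorems~\ref{thm:connected} and~\ref{thm:sphere} cannot be replaced by any smaller positive integer, and that twisted coefficients are needed in Theorem~\ref{thm:general}.
We also show that the shifting maps form an exact sequence up to the factor $t$ (Theorem~\ref{thm:exact}), and prove \cite[Conjecture 6.7]{HT} (Theorem~\ref{thm:dihedral}).
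We do not know whether $t^3$ is optimal for disconnected quandles, and we do not characterize (b) at the primes dividing $t$.

Apart from \cite{HT}, the closest earlier work is that of Nosaka.
He studied the homotopy groups of rack spaces behind these invariants, using Hurewicz maps and group homology \cite{Nos13,Nos15}; see also the loop space models of \cite{Nos-loop}.
He also proved that, for connected $X$, the type annihilates the map from rack homology to the homology of $G$ in degrees at least two \cite{Nos-type}.
Our use of the central elements $x^t$ comes from that work.
Other relations between quandle homology and relative group homology are given in \cite{IK,Ino}.
Our geometric input is due to Fenn, Rourke and Sanderson \cite{FRS}, Carter, Kamada and Saito \cite{CKS}, and Asami and Satoh \cite{AS}.

Section~\ref{sec:shift} introduces the twisted shifting maps, and Section~\ref{sec:group} compares quandle homology with group homology.
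Section~\ref{sec:inv} states the facts about colored diagrams that we need; their proofs are in Appendix~\ref{sec:diagram}.
Theorems~\ref{thm:general}--\ref{thm:sphere} are proved in Section~\ref{sec:proof}.
Section~\ref{sec:behavior} contains the exactness theorem, the proof of Theorem~\ref{thm:sharp}, and the dihedral case.

\section{Twisted shifting maps}\label{sec:shift}

We describe quandle chains by a differential graded ring, as in \cite{Cla,CFLM}, and obtain the shifting maps from a connecting homomorphism.

\subsection{Quandle homology with coefficients}
The group
\[
G=\mathrm{As}(X)=\langle x\ (x\in X)\mid x*y=y^{-1}xy\rangle
\]
acts on $X$ from the right by $x\cdot y=x*y$.
Let $I\subset\Z[G]$ be the augmentation ideal.
Let $\B$ be the graded ring generated by $\Z[G]$ in degree $0$ and by symbols $e_x$ $(x\in X)$ in degree $1$, subject to
\[
e_xg=ge_{x\cdot g}\quad(g\in G),\qquad e_x^2=0.
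\]
It is a free left $\Z[G]$-module on the monomials $e_{y_1}\cdots e_{y_n}$ with $y_k\ne y_{k+1}$ for all $k$.
The rules $\partial g=0$ and $\partial e_x=x-1$ respect the relations and define a graded derivation with $\partial^2=0$.

For a right $G$-module $M$, put $C_*^Q(X;M)=M\otimes_G\B$, and denote its homology by $H_*^Q(X;M)$.
Write $(m;y_1,\dots,y_n)$ for $m\otimes e_{y_1}\cdots e_{y_n}$.
Then $\partial=\partial^0-\partial^1$, where
\begin{align*}
\partial^0(m;y_1,\dots,y_n)&=\sum_{k}(-1)^k(m;y_1,\dots,y_{k-1},y_{k+1},\dots,y_n),\\
\partial^1(m;y_1,\dots,y_n)&=\sum_{k}(-1)^k(my_k;y_1*y_k,\dots,y_{k-1}*y_k,y_{k+1},\dots,y_n).
\end{align*}
By a generalized cocycle we mean a cocycle of $\mathrm{Hom}_\Z(C_*^Q(X;M),A)$.
For the trivial module $M=\Z$ we get the usual quandle complex $C_*^Q(X)$, with the convention $C_0^Q(X)=H_0^Q(X)=\Z$.
The class of $(x)$ in $H_1^Q(X)$ is denoted by $[x]$; it depends only on the orbit of $x$.

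Put $N_*=H_*(\B)$.
In degrees at most two, $\B$ is the cellular chain complex of the universal cover of the presentation complex of $G$, with the trivial relations $x*x=x^{-1}xx$ omitted.
Hence
\[
N_0=\Z\quad\text{and}\quad N_1=0.
\]
Each $H_*^Q(X;M)$ is a right module over the ring $N_*$.
For $\alpha\in N_n$ we write $\bar\alpha=1\cdot\alpha\in H_n^Q(X)$, and we denote the group of all such classes by $\Nb_n$.

\subsection{Twisted shifting map}
Consider the exact sequence of complexes
\begin{equation}\label{eq:ses}
0\to C_*^Q(X;I)\to\B\to C_*^Q(X)\to0 .
\end{equation}
For $a\in C_n^Q(X)$, let $\tilde a\in\B_n$ be the same integral combination of monomials.
The map $\mathfrak b(a)=\partial\tilde a-\widetilde{\partial a}$ takes values in $C_{n-1}^Q(X;I)$, anticommutes with $\partial$, and induces the connecting homomorphism of \eqref{eq:ses}.
It is the analogue of the cap product with the Berstein--\v Svarc class of a space; see \cite{DR}.
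A crossed homomorphism $\kappa\colon G\to M$ is the same thing as a module map $I\to M$, $g-1\mapsto\kappa(g)$.

\begin{defi}
The \textit{twisted shifting map} $\sigma_\kappa\colon C_n^Q(X)\to C_{n-1}^Q(X;M)$ is the chain map $(-1)^{n-1}\kappa\circ\mathfrak b$. Explicitly,
\[
\sigma_\kappa(y_1,\dots,y_n)=\sum_k(-1)^{n-k}
(\kappa(y_k);y_1*y_k,\dots,y_{k-1}*y_k,y_{k+1},\dots,y_n).
\]
\end{defi}

For $n=3$ its pull-back is \eqref{eq:twisted}.
Let $X_i$ be the orbits of $X$, and choose $x_i\in X_i$.
Let $\epsilon_i\colon G\to\Z$ be the homomorphism that sends $X_i$ to $1$ and the other generators to $0$.
Put $\epsilon=\sum_i\epsilon_i$ and $\sigma_i=\sigma_{\epsilon_i}$.
The shifting map of \cite{HT} is $\sigma=(-1)^n\partial^0$ on $C_n^Q(X)$, and $\sigma_\epsilon=(-1)^n\partial^1$ is their map $\tilde\sigma$.
These agree on cycles, so $\sigma=\sum_i\sigma_i$ on homology.
We use the same symbols for chain maps and for the maps they induce.

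Let $t$ be the type of $X$, and put
\[
z_i=x_i^t\in G,\qquad h_i=(1+x_i+\dots+x_i^{t-1})e_{x_i}\in\B_1 .
\]
Since $z_i$ acts trivially on $X$, it is central in $\B$.
We have $\partial h_i=z_i-1$ and $h_i^2=0$.
If $z_i$ acts trivially on $M$, right multiplication by $h_i$ therefore induces a map of degree $+1$ on $H_*^Q(X;M)$.
For dihedral quandles and $M=\Z$, this operation is due to Niebrzydowski and Przytycki \cite{NP}.

\begin{lem}\label{lem:shift}
Let $a\in H_n^Q(X)$ and $\alpha\in N_m$.
\begin{enumerate}
\item $\Nb_n$ is the kernel of $\mathfrak b\colon H_n^Q(X)\to H_{n-1}^Q(X;I)$. In particular, every $\sigma_\kappa$ vanishes on $\Nb_n$.
\item $\sigma_i(a\alpha)=(-1)^m\sigma_i(a)\alpha$. In particular, $\sigma([x]\alpha)=(-1)^m\bar\alpha$.
\item $\sigma_i(ah_j)+\sigma_i(a)h_j=t\delta_{ij}\,a$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the long exact sequence of \eqref{eq:ses}.
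The connecting homomorphism can be computed from any lift.
If $f\in\B_n$ lifts a cycle representing $a$, and $\alpha$ also denotes a representing cycle, then
\[
\partial(f\alpha)=(\partial f)\alpha,\qquad
\partial(fh_j)=(\partial f)h_j+(-1)^n(z_j-1)f .
\]
Since $\epsilon_i(z_j)=t\delta_{ij}$ and $\sigma[x]=1$, these give (2) and (3).
\end{proof}

\section{Quandle homology and group homology}\label{sec:group}

We describe the low-dimensional classes that vanish in group homology, and then define peripheral cocycles.
We use standard facts on group homology from \cite{Bro}.

\subsection{The comparison map}
Since $N_0=\Z$ and $N_1=0$, we can extend $\B$ to a free resolution $F$ of $\Z$ by left $\Z[G]$-modules, adding generators only in degrees at least three.
The inclusion $\B\subset F$ induces maps
\[
c\colon H_n^Q(X;M)\to H_n(G;M),
\]
which are natural in $M$ and commute with connecting homomorphisms.

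\begin{lem}\label{lem:kernel}
\begin{enumerate}
\item The map $c$ is bijective for $n\le1$. For $n=2$ it is surjective with kernel $H_0^Q(X;M)N_2$.
\item Let $M=\Z[G]/J$ for a right ideal $J\subset I$. For $n=3$ we have
\[
H_0^Q(X;M)N_3\ \subset\ \ker c\ \subset\ H_0^Q(X;M)N_3+H_1^Q(X;M)N_2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $F_n=\B_n$ for $n\le2$ and $\partial F_3$ is the module of $2$-cycles of $\B$.
The first inclusion in (2) holds because every $3$-cycle of $\B$ bounds in $F$.

Let $\partial_*$ be the connecting homomorphism for $0\to J\to\Z[G]\to M\to0$, and let $u\in H_3^Q(X;M)$ satisfy $c(u)=0$.
Then $c(\partial_*u)=0$.
By (1), the class $\partial_*u$ is represented by $\sum_k j_k\otimes\alpha_k$, where $j_k\in J$ and the $\alpha_k$ are $2$-cycles of $\B$.
Since $J\subset I=\partial\B_1$, we can write $j_k=\partial v_k$ with $v_k\in\B_1$.
Then $v_k$ defines a class $[v_k]\in H_1^Q(X;M)$, and $\partial(v_k\alpha_k)=j_k\alpha_k$.
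Thus $u-\sum_k[v_k]\alpha_k$ is killed by $\partial_*$, and so it comes from $N_3$.
\end{proof}

\subsection{The first coordinate}
Let $q\colon\Z[X]\to\Z$ be the augmentation and $\Delta$ its kernel.
For $y\in X$ and $f\in\B_n$, define
\begin{align*}
\mu&\colon C_n^Q(X;\Z[X])\to C_{n+1}^Q(X;\Z[X]),& y\otimes f&\mapsto y\otimes e_yf,\\
\iota=q\mu&\colon C_n^Q(X;\Z[X])\to C_{n+1}^Q(X),& y\otimes f&\mapsto 1\otimes e_yf .
\end{align*}
These maps are well defined because $e_yg=ge_{y\cdot g}$.
They are right $\B$-linear, anticommute with $\partial$, and satisfy $\iota\mu=0$.
The next lemma is a form of the splitting of degenerate chains of Litherland and Nelson \cite{LN}.

\begin{lem}\label{lem:iota}
For $n\ge1$, the map $\iota$ induces an isomorphism $H_n^Q(X;\Delta)\cong H_{n+1}^Q(X)$.
For $n\ge2$, the following sequence is exact:
\begin{equation}\label{eq:mu}
H_{n-1}^Q(X;\Z[X])\xrightarrow{\ \mu\ }H_n^Q(X;\Z[X])\xrightarrow{\ \iota\ }H_{n+1}^Q(X)\to0 .
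\end{equation}
\end{lem}

\begin{proof}
For $n\ge1$, the chains $(y_0-y_1;y_1,\dots,y_n)$ with $y_k\ne y_{k+1}$ for $0\le k<n$ form a basis of $C_n^Q(X;\Delta)$, and $\iota$ sends them to the basis elements $(y_0,\dots,y_n)$.
Also, $\iota$ is injective on $C_0^Q(X;\Delta)$.
This proves the first claim and the surjectivity in \eqref{eq:mu}.

Suppose that $\iota u=0$.
Choose $v\in H_{n-1}^Q(X;\Z[X])$ with $\iota v=qu$.
Then $q(u-\mu v)=0$, so $u-\mu v$ comes from $H_n^Q(X;\Delta)$.
It is also killed by $\iota$, and hence it is zero.
\end{proof}

Let $G_i\subset G$ be the stabilizer of $x_i$.
The complex $C_*^Q(X;\Z[X])$ is the direct sum of the complexes $C_*^Q(X;\Z[X_i])=\Z\otimes_{G_i}\B$, and $c$ maps the homology of the $i$-th summand to $H_*(G_i)$.
For a central element $z$ of $G_i$, let $z\times{}$ denote the Pontryagin product with $z$ on $H_*(G_i)$.
The element $x_i$ is central in $G_i$, and $z_i\times w=t\,(x_i\times w)$.
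The following is a version of Nosaka's edge-replacement identity \cite[Section 3]{Nos-type} inside the stabilizer.

\begin{lem}\label{lem:central}
For $u\in H_n^Q(X;\Z[X_i])$ we have
\[
c(\mu u)=x_i\times c(u),\qquad c(uh_i)=(-1)^n\,t\,\bigl(x_i\times c(u)\bigr).
\]
\end{lem}

\begin{proof}
The product with $z$ is induced by a $G_i$-linear homotopy $K$ on $F$ with $\partial K+K\partial=z-1$.
Let $k$ be a $G_i$-linear map on $\B$ with $\partial k+k\partial=z-1$.
Then $K-k\colon\B\to F$ has degree $+1$ and anticommutes with $\partial$.
It is null-homotopic over $\Z[G_i]$, because $\B$ is free and $F$ is exact in positive degrees.
Hence $c(ku)=z\times c(u)$.
Apply this to $k(f)=e_{x_i}f$ with $z=x_i$, and to $k(f)=(-1)^{\deg f}fh_i$ with $z=z_i$.
\end{proof}

\subsection{Peripheral cocycles}
Let $X$ be connected.
We take a given $x\in X$ as the representative of its only orbit, and write $G_x$ and $h$ for $G_i$ and $h_i$.
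The \textit{fundamental group} of $X$ is $\pi=G_x\cap\ker\epsilon$ \cite{Eis}.
Since $G_x=\pi\times\langle x\rangle$, the K\"unneth formula gives an exact sequence
\begin{equation}\label{eq:kunneth}
H_{n-1}(G_x)\xrightarrow{\ x\times\ }H_n(G_x)\xrightarrow{\ \mathrm{pr}\ }H_n(\pi)\to0 .
\end{equation}

\begin{prop}\label{prop:lambda}
For $n\ge2$ there is a unique homomorphism $\lambda_{n+1}\colon H_{n+1}^Q(X)\to H_n(\pi)$ with $\lambda_{n+1}\circ\iota=\mathrm{pr}\circ c$. It has the following properties.
\begin{enumerate}
\item For $n=2,3$, its kernel is the image under $\iota$ of the kernel of $c$ on $H_n^Q(X;\Z[X])$.
\item $\lambda_{n+1}(ah)=0$ for all $a\in H_n^Q(X)$.
\item $\lambda_3$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:central}, the map $c$ carries the first arrow of \eqref{eq:mu} to the first arrow of \eqref{eq:kunneth}.
We let $\lambda_{n+1}$ be the induced map of cokernels.

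Let $n\le3$ and $\lambda_{n+1}(\iota u)=0$.
Since $c$ is surjective in degree $n-1$, we have $c(u)=x\times c(v)$ for some $v$.
Then $c(u-\mu v)=0$ and $\iota(u-\mu v)=\iota u$.
The reverse inclusion is clear, so (1) holds.
For (2), write $a=\iota u$.
Then $ah=\iota(uh)$, and $\mathrm{pr}\,c(uh)=0$ by Lemma~\ref{lem:central}.
Part (3) holds because $c$ is surjective in degree two.
\end{proof}

Since $A$ is divisible, cohomology with coefficients in $A$ is obtained by applying $\mathrm{Hom}(-,A)$ to homology.
The map $\lambda^*\colon H^n(\pi;A)\to H_Q^{n+1}(X;A)$ of Section~\ref{sec:intro} is defined to be the dual of $\lambda_{n+1}$.

\section{Cocycle invariants and fundamental classes}\label{sec:inv}

We follow the conventions of \cite[Section 4 and Appendix A]{HT}.
Let $D$ be an $X$-colored diagram of an oriented classical link $(n=2)$ or surface link $(n=3)$.
Label the unbounded region by $1\in G$, and extend the labeling so that crossing an arc or sheet of color $y$ in its normal direction multiplies the label by $y$ on the right.
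Each crossing or triple point contributes a term $\pm ge_{y_1}\cdots e_{y_n}$.
Here the sign is that of the point, $g$ labels the adjacent region from which all normals point, and $y_1,\dots,y_n$ are the colors facing this region, from the lowest to the highest.
The sum of these terms is a cycle of $\B$.
Its class $[D]\in N_n$, the \textit{fundamental class}, is invariant under isotopy of colored links.

The terms that $D$ contributes to $\Phi_\phi(L)$, $\Phi_\theta^x(L)$ and $\Phi_\theta(\mathcal L)$ are, respectively,
\begin{equation}\label{eq:terms}
\phi\bigl(\overline{[D]}\bigr),\qquad \theta\bigl([x][D]\bigr),\qquad \theta\bigl(\overline{[D]}\bigr).
\end{equation}
In particular, Lemma~\ref{lem:shift} (1) and (2) recover the two main theorems of \cite{HT}.
For the converses we need to know which classes occur.
The next two propositions are deduced from known diagrammatic results in Appendix~\ref{sec:diagram}.

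\begin{prop}\label{prop:realize}
Every element of $N_2$ is the fundamental class of a colored classical link, and every element of $N_3$ is the fundamental class of a colored surface link.
\end{prop}

\begin{prop}\label{prop:spheres}
Let $X$ be connected.
\begin{enumerate}
\item If $D$ is a colored diagram of a $2$-knot, then $\overline{[D]}\in[x]N_2$.
\item For every $\alpha\in N_2$ there is a colored diagram $D$ of a $t$-twist-spun knot such that $\overline{[D]}=\pm t[x]\alpha\pm\bar\alpha h$ for some choice of signs.
\end{enumerate}
\end{prop}

\section{Proofs}\label{sec:proof}

Each theorem is obtained by dualizing a statement about $H_3^Q(X)$.

\subsection{Reduction to homology}
We identify a cohomology class with the homomorphism it defines on homology.
By \eqref{eq:terms}, Proposition~\ref{prop:realize} and Lemma~\ref{lem:shift} (2),
\begin{align}
\theta\text{ is null}&\iff\theta(\Nb_3)=0,\label{eq:null}\\
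\Phi^x_\theta\equiv\Phi_\phi&\iff(\theta-\sigma^\sharp\phi)([x]N_2)=0.\label{eq:equiv}
\end{align}
Divisibility of $A$ is used as follows.
If $f\colon U\to V$ is a homomorphism of abelian groups, then a homomorphism $U\to A$ vanishes on $\ker f$ if and only if it is the composite of $f$ with a homomorphism $V\to A$.

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{prop}\label{prop:cube}
If $a\in H_3^Q(X)$ satisfies $\sigma_ia=0$ for all $i$, then $t^3a\in\Nb_3$.
\end{prop}

\begin{proof}
Let $n\ge2$.
By Lemma~\ref{lem:iota}, each element of $H_n^Q(X)$ is a sum of classes $\iota u_i$ with $u_i\in H_{n-1}^Q(X;\Z[X_i])$.
Lemma~\ref{lem:central} gives $c(t\mu u_i)=\pm c(u_ih_i)$.
Applying $q$, we get $c(t\iota u_i)=\pm c((qu_i)h_i)$.
Hence
\begin{equation}\label{eq:reduce}
tH_n^Q(X)\subset\ker c+\sum_iH_{n-1}^Q(X)h_i .
\end{equation}
By Lemma~\ref{lem:kernel}, the kernel of $c$ is $\Nb_2$ in degree two, and is contained in $\Nb_3+\sum_i[x_i]N_2$ in degree three.
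If $\alpha$ is a $2$-cycle of $\B$, then $h_i\alpha-\alpha h_i$ is a cycle, because $z_i$ is central.
Thus $t[x_i]\alpha-\bar\alpha h_i\in\Nb_3$.
Combining this with \eqref{eq:reduce} for $n=3$ and $n=2$, we can write
\begin{equation}\label{eq:square}
t^2a=r+\sum_ib_ih_i+w,
\end{equation}
where $r\in\Nb_3$, $b_i\in\Nb_2$, and $w$ is an integral combination of classes $[x_j]h_kh_l$.

Let $E$ be the graded ring generated by non-commuting variables $\xi_i$ of degree one with $\xi_i^2=0$.
For $f\in E_n$, the substitution $\xi_i\mapsto h_i$ gives an element $f(h)\in\B_n$.
Its image in $C_n^Q(X)$ is a cycle, whose class we denote by $\langle f\rangle$.
We have $\langle\xi_j\rangle=t[x_j]$, and so $tw\in\langle E_3\rangle$.
Lemma~\ref{lem:shift} (3) gives
\[
\sigma_i([x_j]h_kh_l)=\langle\delta_{il}\xi_j\xi_k-\delta_{ik}\xi_j\xi_l+\delta_{ij}\xi_k\xi_l\rangle .
\]
Applying $\sigma_i$ to \eqref{eq:square}, we therefore find $tb_i=-\sigma_iw\in\langle E_2\rangle$.
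It follows that
\[
t^3a=tr+\langle f\rangle\quad\text{for some }f\in E_3 .
\]

By the Leibniz rule, $\partial f(h)=\sum_i(z_i-1)f_i(h)$ for some $f_i\in E_2$.
Hence $0=\sigma_i(t^3a)=t\langle f_i\rangle$.
The homology of the trivial quandle formed by the orbits of $X$ is $E$, and the projection onto this quandle sends $\langle f_i\rangle$ to $t^2f_i$.
As $E$ is torsion-free, all the $f_i$ vanish.
So $f(h)$ is a cycle of $\B$, and $\langle f\rangle\in\Nb_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Twisted shifts are null by \eqref{eq:null} and Lemma~\ref{lem:shift} (1).
Conversely, let $\theta$ be null.
Then $\theta$ vanishes on $\Nb_3=\ker\mathfrak b$, so it is the composite of $\mathfrak b$ with a homomorphism $H_2^Q(X;I)\to A$.
This homomorphism is represented by a generalized $2$-cocycle $\phi$.
Thus $\theta$ is cohomologous to $\sigma_\kappa^\sharp\phi$, where $M=I$ and $\kappa(g)=g-1$.
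This proves (1).

By Proposition~\ref{prop:cube}, the class $t^3\theta$ vanishes on the kernel of $(\sigma_i)_i\colon H_3^Q(X)\to\bigoplus_iH_2^Q(X)$.
It therefore factors through this map, which proves (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:connected}}

\begin{prop}\label{prop:connected}
If $X$ is connected, then in $H_3^Q(X)$ we have
\[
[x]N_2=\ker\lambda_3,\qquad \Nb_3=\sigma(\ker\lambda_4),\qquad t\ker\sigma\subset\Nb_3\subset\ker\sigma .
\]
\end{prop}

\begin{proof}
The module $\Z[X]$ is generated by $x$, whose annihilator lies in $I$, so both parts of Lemma~\ref{lem:kernel} apply to it.
Together with Proposition~\ref{prop:lambda} (1), they give $\ker\lambda_3=[x]N_2$ and
\[
[x]N_3\subset\ker\lambda_4\subset[x]N_3+H_2^Q(X)N_2 .
\]
Since $\sigma(y,y')=(y)-(y')$ and $X$ is connected, $\sigma$ vanishes on $H_2^Q(X)$, as observed in \cite[Theorem 6.1]{HT}.
By Lemma~\ref{lem:shift} (2), it then vanishes on $H_2^Q(X)N_2$ and maps $[x]N_3$ onto $\Nb_3$.
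This proves the second equality.

Let $a\in H_3^Q(X)$ with $\sigma a=0$.
Then $ta=\sigma(ah)$ by Lemma~\ref{lem:shift} (3), and $ah\in\ker\lambda_4$ by Proposition~\ref{prop:lambda} (2).
Hence $ta\in\Nb_3$.
The last inclusion is Lemma~\ref{lem:shift} (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
An $n$-cocycle is peripheral if and only if it vanishes on $\ker\lambda_n$.
So (1) follows from \eqref{eq:equiv} and the first equality of Proposition~\ref{prop:connected}, and (2) follows from \eqref{eq:null} and the second.
If $\theta$ is null, then $t\theta$ vanishes on $\ker\sigma$ and hence factors through $\sigma$.
This is (3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sphere}}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Assume (a), and let $D$ be a colored diagram of a $2$-knot.
By Proposition~\ref{prop:spheres} (1), we have $\overline{[D]}=[x]\alpha$ with $\alpha\in N_2$.
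Lemma~\ref{lem:shift} gives $\bar\alpha=\sigma\overline{[D]}=0$.
Hence $\theta(\overline{[D]})=\phi(\bar\alpha)=0$ by \eqref{eq:equiv}, and (b) holds.
Clearly (b) implies (c).

Assume (c).
If $\alpha\in N_2$ and $\bar\alpha=0$, then Proposition~\ref{prop:spheres} (2) shows that $t\theta([x]\alpha)=0$.
So the homomorphism $\alpha\mapsto t\theta([x]\alpha)$ factors through the map $N_2\to H_2^Q(X)$.
In other words, there is a $2$-cocycle $\phi$ with $t\theta([x]\alpha)=\phi(\bar\alpha)$ for all $\alpha\in N_2$, which means that $\Phi^x_{t\theta}\equiv\Phi_\phi$.
\end{proof}

\begin{cor}\label{cor:genus}
Let $X$ be connected with $tH_2(\pi)\ne0$.
Then some $3$-cocycle with values in $\Q/\Z$ has trivial invariants on all $2$-knots and trivial shadow invariants on all classical links, but is not null.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:lambda} (3), there are $a\in H_3^Q(X)$ and $\omega\colon H_2(\pi)\to\Q/\Z$ with $\omega(t\lambda_3a)\ne0$.
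Let $\theta$ represent $\omega\circ\lambda_3$.
By Theorem~\ref{thm:connected} (1) it satisfies (a) with $\phi=0$, and hence it satisfies (b).
On the other hand, the class $\sigma(ah)=ta-\sigma(a)h$ lies in $\Nb_3$, and Proposition~\ref{prop:lambda} (2) shows that $\theta$ takes the value $\omega(t\lambda_3a)$ on it.
\end{proof}

\begin{example}
Let $X=(\Z_3)^3$ with $x*y=2y-x$, a connected quandle of type $2$.
By \cite{Cla-adj}, the fundamental group of a connected Alexander quandle $(X,T)$ is the quotient of $X\otimes X$ by the elements $u\otimes v-Tv\otimes u$.
Here $T=-1$, so $\pi\cong(\Z_3)^3$ and $H_2(\pi)\cong(\Z_3)^3$.
Thus Corollary~\ref{cor:genus} applies to this quandle of order $27$.
\end{example}

\section{The shifting maps on (co)homology groups}\label{sec:behavior}

Since $\partial^0\partial^0=0$, the groups $H_n^Q(X)$ form a complex under $\sigma$.
We first bound the homology of this complex, then show that the bound is attained, and finally treat dihedral quandles.

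\subsection{Exactness up to the type}

\begin{theorem}\label{thm:exact}
For every quandle $X$ of type $t$ and every $n\ge2$, we have
\[
t\ker\sigma\subset\sigma\bigl(H_{n+1}^Q(X)\bigr)\subset\ker\sigma\quad\text{in }H_n^Q(X).
\]
\end{theorem}

\begin{proof}
Summing Lemma~\ref{lem:shift} (3) over $i$ gives $\sigma(ah_j)+\sigma(a)h_j=ta$.
\end{proof}

\begin{example}
The tetrahedral quandle $S_4$ has type $3$.
In the notation of \cite[Subsection 6.3]{HT}, the group $H_3^Q(S_4)\cong\Z_4\oplus\Z_2$ is generated by $[w_1]$ and $[w_2]$, and $\sigma$ sends both to the generator of $H_2^Q(S_4)\cong\Z_2$.
By Proposition~\ref{prop:connected}, the classes of colored surface links form exactly the cyclic group of order $4$ generated by $[w_1]+[w_2]$.
This group is also the image of $H_4^Q(S_4)$ under $\sigma$.
\end{example}

\subsection{Quandles attaining the bound}
Fix $t\ge2$, and choose a prime $\ell\ge5$ with $\ell\equiv1\pmod t$.
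Put $P=\mathrm{SL}_2(\mathbb F_\ell)$ and $K=H_3(P)$.
It is classical that $H_1(P)=H_2(P)=0$, and that $K$ is the direct sum of a cyclic group of order $\ell^2-1$ and a finite $\ell$-group; see \cite[Section 3]{Hut}.
Since $2t$ divides $\ell^2-1$, we have
\begin{equation}\label{eq:K}
K/tK\cong\Z_t\quad\text{and}\quad\{k\in K\mid 2k=0\}\subset tK .
\end{equation}
Let $\Gamma=P^t\rtimes\langle x\rangle$, where $x$ has infinite order and permutes the $t$ factors cyclically.
Let $X$ be the conjugacy class of $x$, with the operation $y*y'=(y')^{-1}yy'$.
The centralizer of $x$ is $P\times\langle x\rangle$, with $P$ embedded diagonally, so $|X|=|P|^{t-1}$.
For $t=2$ and $\ell=5$, this quandle has $120$ elements.

\begin{lem}
The quandle $X$ is connected of type $t$, and $G\cong\Gamma$ and $\pi\cong P$.
\end{lem}

\begin{proof}
In the quotient of $\Gamma$ by the normal closure of $x$, the $t$ commuting copies of $P$ have the same image.
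This image is both abelian and perfect, hence trivial.
So $X$ generates $\Gamma$, and $X$ is connected.
A power $x^k$ acts trivially on $X$ exactly when it is central in $\Gamma$, that is, when $t$ divides $k$.

The kernel $C$ of the surjection $G\to\Gamma$ acts trivially on $X$, so it is central.
There is thus an exact sequence $H_2(\Gamma)\to C\to H_1(G)\to H_1(\Gamma)$.
The last map is an isomorphism $\Z\to\Z$, and $H_2(\Gamma)=0$ by the Wang sequence.
Hence $C$ is trivial, $G_x=P\times\langle x\rangle$, and $\pi=P$.
\end{proof}

\begin{prop}\label{prop:example}
We have $H_2^Q(X)=0$ and $H_3^Q(X)\cong\Z_t$, and the map $\sigma\colon H_4^Q(X)\to H_3^Q(X)$ is zero.
\end{prop}

\begin{proof}
The sequence $0\to\Delta\to\Z[X]\to\Z\to0$ gives an exact sequence
\begin{equation}\label{eq:pair}
H_{n+1}(G_x)\to H_{n+1}(G)\to H_n(G;\Delta)\to H_n(G_x)\to H_n(G).
\end{equation}
The inclusion $G_x\subset G$ is an isomorphism on $H_0$ and $H_1$, and both groups have $H_2=0$.
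Hence $H_0(G;\Delta)=H_1(G;\Delta)=0$.
The K\"unneth formula and the Wang sequence give $H_3(G_x)=K$, $H_3(P^t)=K^t$ and $H_3(G)=K$, and the map $H_3(P^t)\to H_3(G)$ is the sum of the coordinates.
So $H_3(G_x)\to H_3(G)$ is multiplication by $t$, and $H_2(G;\Delta)=K/tK$.
Since $H_0^Q(X;\Delta)=0$, Lemmas~\ref{lem:kernel} (1) and~\ref{lem:iota} now yield
\[
H_2^Q(X)\cong H_1(G;\Delta)=0,\qquad
H_3^Q(X)\cong H_2^Q(X;\Delta)\cong H_2(G;\Delta)=K/tK .
\]

Every element of $H_4^Q(X)$ is represented by $\iota u$ for a $3$-cycle $u\in C_3^Q(X;\Delta)$, and
\[
\sigma\iota u=\partial^0\iota u=-qu-\iota\partial^0u=-\iota\partial^0u .
\]
It remains to show that $c[\partial^0u]=0$ in $K/tK$.
Let $g\in G$ act on $\Lambda=\Z[T^{\pm1}]$ as multiplication by $T^{\epsilon(g)}$.
Since $\partial^0u=\partial^1u$, in $C_*^Q(X;\Delta\otimes\Lambda)$ we have
\[
\partial(u\otimes1)=(1-T)(\partial^0u\otimes1).
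\]
Thus $\partial^0u\otimes1$ is a cycle whose class is fixed by $T$.
Consequently $c[\partial^0u]$ is the image of a $T$-invariant element of $H_2(G;\Delta\otimes\Lambda)$.

By Shapiro's lemma, the latter group is $H_2(P^t;\Delta)$.
The group $P^t$ acts transitively on $X$ with the diagonal as stabilizer.
So the analogue of \eqref{eq:pair} identifies $H_2(P^t;\Delta)$ with $K^t$ modulo the diagonal.
Here $T$ permutes the coordinates cyclically, and the map to $K/tK$ is their sum.
An invariant element has the form
\[
(k,\ k+k',\ \dots,\ k+(t-1)k')\quad\text{with }tk'=0 .
\]
Its sum is $tk+\binom t2k'$.
Since $2\binom t2k'=0$, this sum lies in $tK$ by \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Propositions~\ref{prop:connected} and~\ref{prop:example}, we have $\Nb_3=\sigma(\ker\lambda_4)=0$, so every $3$-cocycle is null.
Since $H_2(\pi)=0$, we also have $[x]N_2=\ker\lambda_3=H_3^Q(X)$.
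The claim about shadow invariants follows from \eqref{eq:equiv} with $\phi=0$.
\end{proof}

Proposition~\ref{prop:example} also shows that the factor $t$ in Theorem~\ref{thm:exact} is optimal.

\subsection{Dihedral quandles}
Let $p$ be an odd prime, and let $R_p=\Z_p$ with $x*y=2y-x$.
In this subsection the coefficient group is $\Z_p$.
The rule $g(y)=y^p$ defines an odd function $g\colon\Z_p\to\Z_{p^2}$.
We identify $\Z_p$ with $p\Z_{p^2}$ by multiplication by $p$, and define $\chi\colon R_p^2\to\Z_p$ by
\[
p\,\chi(y,z)=g(2z-y)+g(y)-2g(z).
\]
The cocycles of Mochizuki and Nosaka considered in \cite[Subsection 6.2]{HT} are
\[
\theta(x,y,z)=(x-y)\chi(y,z),\qquad \psi_0(x,y,z,w)=-\theta(x-w,y-w,z-w).
\]
There it is shown that $\sigma^*[\theta]=-[\psi_0]+n[\psi_1]$ for some $n\in\Z_p$, where $[\psi_0],[\psi_1]$ is a basis of $H_Q^4(R_p;\Z_p)$.
Conjecture 6.7 of \cite{HT} asserts that $n=0$, which Ishikawa had checked by computer for $p\le13$.

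\begin{theorem}\label{thm:dihedral}
For every odd prime $p$, we have $\sigma^*[\theta]=-[\psi_0]$.
\end{theorem}

\begin{proof}
Put $U=\chi(z,w)-\chi(y,w)+\chi(y,z)$ and $V=\chi(y-w,z-w)$.
The definitions give $(\sigma^\sharp\theta+\psi_0)(x,y,z,w)=(x-y)(U-V)$ and
\begin{align*}
pU&=g(2w-z)-g(2w-y)+g(2z-y)-g(z),\\
pV&=g(2z-y-w)+g(y-w)-2g(z-w).
\end{align*}
Define $f\colon R_p^2\to\Z_p$ by $p\,f(y,z)=g(y)-g(z)-g(y-z)$, and put $\eta(x,y,z)=(x-y)f(y,z)$.
Since $f(y,y)=0$, this is a quandle $3$-cochain.
We have $\eta(\partial(x,y,z,w))=(x-y)W$, where
\[
W=2f(z,w)-f(y,w)-f(2z-y,w)+f(y,z)+f(2w-y,2w-z).
\]
In the expansion of $pW$, the terms $g(y)$ and $g(w)$ cancel, and $g(y-z)+g(z-y)=0$.
What remains is $pV-pU$.
Hence $\sigma^\sharp\theta+\psi_0=-\eta\circ\partial$ is a coboundary.
\end{proof}

\appendix
\section{Realization by colored diagrams}\label{sec:diagram}

\subsection{Classical links and surface links}
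The rack space $BX$ has one $n$-cube for each element of $X^n$, and its fundamental group is $G$.
An $X$-colored diagram in $\R^n$ without branch points determines a based map $S^n\to BX$.
This map sends a neighborhood of each $n$-fold point onto the cube given by its colors, and sends the rest of the sphere into the $(n-1)$-skeleton.
Fenn, Rourke and Sanderson proved that every element of $\pi_n(BX)$ arises in this way from a diagram of a framed link of codimension two in $\R^{n+1}$ \cite[Section 3]{FRS}.

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
The cellular complex of the universal cover $\widetilde{BX}$ is the ring $\B^R$ defined like $\B$ but without the relations $e_x^2=0$.
The lift to $\widetilde{BX}$ of the map determined by a diagram $D$ sends each region to the vertex given by its label.
Hence the composite
\[
\pi_n(BX)=\pi_n(\widetilde{BX})\to H_n(\B^R)\to N_n
\]
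sends the homotopy class of this map to $[D]$, up to a sign depending only on $n$.
The Hurewicz map of a simply connected space is surjective for $n=2,3$.
It remains to check that the last map is also surjective.

Let $\B^D$ be the kernel of $\B^R\to\B$.
It vanishes in degrees below two, which settles the case $n=2$.
We have
\[
\partial(ge_ye_x^2)=gye_x^2-ge_x^2,\qquad \partial(ge_x^2e_y)=gye_{x*y}^2-ge_x^2,
\]
so $H_2(\B^D)$ is generated by the classes $e_{x_i}^2$.
Their images in the rack homology of the trivial quandle of orbits are linearly independent.
Thus $H_2(\B^D)\to H_2(\B^R)$ is injective, and $H_3(\B^R)\to N_3$ is surjective.
\end{proof}

\subsection{$2$-knots}

\begin{proof}[Proof of Proposition~\ref{prop:spheres} \textup{(1)}]
We use the correspondence of \cite[Section 4]{CKS} between colored surface diagrams and shadow colored curves.
An oriented surface in $\R^4$ has normal Euler number zero, so by \cite{CS} we may assume that $D$ has no branch points.
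The lower preimages of the double curves then form a closed immersed $1$-manifold in the $2$-sphere.
Its double points are the bottom preimages of the triple points of $D$.

At each double point, let the curve lying under the top sheet pass over the curve lying under the middle sheet.
Give each arc the color and the normal direction of the sheet above it, and give each region its own color as a sheet of $D$.
The result is a shadow colored link diagram on $S^2$ whose crossings have the same signs and the same triples of colors as the triple points of $D$.
Remove a point from a region, of color $y$ say.
We obtain a colored diagram $D'$ in $\R^2$ with $\overline{[D]}=[y][D']=[x][D']$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spheres} \textup{(2)}]
We first represent $\alpha$ by a knot.
Represent it by a colored link diagram, and add a small split circle of each color.
Choose arcs of colors $y$ and $y'$ on different components, and write $y'=y\cdot u_1^{\pm1}\cdots u_k^{\pm1}$ with $u_j\in X$.
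By Reidemeister moves, push a finger of the first arc under arcs of colors $u_1,\dots,u_k$ in turn, in the directions given by the exponents, and over everything else it meets.
Its tip then has color $y'$.
Bring the tip to the side of the second arc on which the orientations match, and join the two by a saddle.

The saddle changes no crossing, color or region label.
So the fundamental class is still $\alpha$, and all colors still occur.
Repeating this, we obtain a knot.
Finally, pull an arc of color $x$ to the unbounded region and cut it there.
This gives a colored tangle diagram with both ends colored $x$.

We now recall the computation of Asami and Satoh \cite{AS}, based on the diagrams of \cite{Sat}.
One full twist of the tangle about its axis is the following motion: make a kink in an end arc, slide the tangle along the kink, and remove the kink.
The tangle passes once over and once under an arc of color $x$, and each of its crossings gives one triple point in each passage.
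Let $f\in\B_2$ be the cycle of the tangle.
Up to signs that are the same for every twist, the first passage contributes $1\otimes e_xf$ to $C_3^Q(X)$, and the second contributes $1\otimes fe_x$.
The second passage also applies $\bullet*x$ to all colors, which replaces $f$ by $x^{-1}fx$.

After $t$ twists the colors return, so the $t$-twist-spun knot is colored.
Its cycle in $C_3^Q(X)$ is
\[
\pm\sum_{j=0}^{t-1}1\otimes e_xfx^j\ \pm\ \sum_{j=0}^{t-1}1\otimes fx^je_x .
\]
Since $x^j$ represents $1\in N_0$, the first sum represents $t[x]\alpha$.
The second represents $\bar\alpha h$.
\end{proof}

\end{document}
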